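\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\vt}{\vartheta}
\newcommand{\Sc}{\mathrm S}
\newcommand{\W}{\mathrm W}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Well-posedness below $L^2$ for the periodic Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Zakharov system on the circle with sound speed $c\notin\frac12\Z\cup\frac13\Z$. We prove local well-posedness in $H^k\times H^l\times H^{l-1}$ for an open set of exponents containing $(k,l)=(0,-\frac12)$, the corner of the range obtained by Takaoka in 1999. This set includes the segment $l=k-\frac12$, $-\frac16<k<0$, where the data may have infinite mass. For $-\frac13\le l<0$, we show that the sharp threshold is $k=\frac l2$. The proof combines a data-dependent gauge with a normal form transformation of infinite order.
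\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The periodic Zakharov system}

This paper concerns the Zakharov system on $\T=\R/2\pi\Z$:
\begin{equation}\label{Z}
\left\{
\begin{aligned}
&i\partial_tu+\partial_x^2u=nu,\\
&c^{-2}\partial_t^2n-\partial_x^2n=\partial_x^2(|u|^2),\\
&(u,n,\partial_tn)|_{t=0}=(u_0,n_0,n_1).
\end{aligned}\right.
\end{equation}
It was introduced in \cite{Zak} to describe Langmuir waves in a plasma. The complex function $u$ is the envelope of the electric field, the real function $n$ is the fluctuation of the ion density, and $c>0$ is the sound speed. By scaling, changing the period amounts to changing $c$. We take data in
\[
\mathcal H^{k,l}=H^k(\T;\mathbb C)\times H^l(\T;\R)\times H^{l-1}(\T;\R).
\]

Bourgain \cite{Bou} proved global well-posedness in the energy space and invariance of the Gibbs measure. Takaoka \cite{Tak} found that the low regularity theory depends on the arithmetic of $c$. For $c\notin\Z$, he proved local well-posedness in $\mathcal H^{k,l}$ when
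\begin{equation}\label{tak}
l\ge-\tfrac12,\qquad \max\big(l,\tfrac l2+\tfrac14\big)\le k\le l+1.
\end{equation}
The largest of these spaces is $L^2\times H^{-\frac12}\times H^{-\frac32}$. For $c\in\Z$, his theory stops at $\mathcal H^{\frac12,0}$. Later work on tori has dealt with nonlinear smoothing \cite{ET}, global solutions of infinite energy \cite{Com,Wang}, and higher dimensions \cite{Kis,KNS}. To our knowledge, neither of the restrictions $k\ge0$ and $l\ge-\frac12$ has been relaxed on $\T$, for any $c$.

The corner $(0,-\frac12)$ also appears on the line. There, local well-posedness at this regularity is due to Ginibre--Tsutsumi--Velo \cite{GTV}, and global well-posedness to Colliander--Holmer--Tzirakis \cite{CHT}. Holmer \cite{Hol} proved that the solution map is not $C^2$ for $l<-\frac12$, and that norm inflation occurs for $k\le0$, $l>-\frac12$; see also \cite{Gru,San}. Pecher \cite{Pec} reached $k<0$ on the line by replacing the Sobolev spaces with Fourier--Lebesgue spaces.

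It is therefore natural to ask whether $L^2\times H^{-\frac12}\times H^{-\frac32}$ is the limit of well-posedness for \eqref{Z} in Sobolev spaces. We show that it is not, for all $c$ outside a discrete set.

\subsection{Main results}

Smooth data give rise to unique global smooth solutions of \eqref{Z}. This follows from the local theory of \cite{Bou,Tak} and the conservation of mass and energy, and it is the only earlier result on \eqref{Z} that we use.

\begin{theorem}\label{THM:LWP}
Let $c>0$ satisfy $2c\notin\Z$ and $3c\notin\Z$, and let
\begin{equation}\label{range}
-\tfrac16<k<\tfrac12,\qquad-\tfrac23<l<0,\qquad l<2k,\qquad k<2l+\tfrac32.
\end{equation}
Then \eqref{Z} is locally well-posed in $\mathcal H^{k,l}$, in the following sense. For every ball in $\mathcal H^{k,l}$ there is $T>0$ such that the map $(u_0,n_0,n_1)\mapsto(u,n,\partial_tn)$ extends uniquely from smooth data to a continuous map from this ball into $C([-T,T];\mathcal H^{k,l})$.
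\end{theorem}

The point $(0,-\frac12)$ is interior to \eqref{range}. The theorem covers, for example,
\[
\mathcal H^{k,k-\frac12}\ \text{ and }\ \mathcal H^{k,-\frac12}\quad\text{for }-\tfrac16<k<0,
\qquad\qquad \mathcal H^{0,l}\quad\text{for }-\tfrac23<l<-\tfrac12.
\]
The data may be large, and the equation is not renormalized. Part of \eqref{range} lies in the region $k\le0$, $l>-\frac12$, where the problem on the line is ill-posed.

At these regularities the products in \eqref{Z} need not make sense at a fixed time. However, if $(u_j,n_j)$ are smooth solutions whose data converge in $\mathcal H^{k,l}$, then the equations show that $n_ju_j$ and $\partial_x^2(|u_j|^2)$ converge as space-time distributions. The limits do not depend on the approximating sequence.

Our second result shows that the constraint $l<2k$ cannot be improved beyond its endpoint. It also shows that, for $k<0$, the solution map lacks the Lipschitz regularity that a direct contraction argument would give.

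\begin{theorem}\label{THM:ill}
Let $c>0$.

\noindent\textup{(i)} If $l>\max(2k,-2)$, there are smooth solutions $(u_j,n_j)$ and times $t_j\to0$ such that the data tend to zero in $\mathcal H^{k,l}$ and $\|n_j(t_j)\|_{H^l}\to\infty$.

\noindent\textup{(ii)} If $-\frac13<k<0$, $l\in\R$ and $T>0$, the solution map into $C([0,T];\mathcal H^{k,l})$ is not uniformly continuous on the smooth data in any neighbourhood of the origin in $\mathcal H^{k,l}$.
\end{theorem}

\begin{corollary}
Let $c$ be as in Theorem \ref{THM:LWP} and $-\frac13\le l<0$. Then \eqref{Z} is locally well-posed in $\mathcal H^{k,l}$ for $\frac l2<k<\frac12$, and ill-posed for $k<\frac l2$.
\end{corollary}

\subsection{On the proof of Theorem \ref{THM:LWP}}

Consider $k=l+\frac12=-\g<0$. The strongest interaction is the reflection of a Schr\"odinger wave from frequency $N$ to a frequency near $-N$ by a sound wave. Since $c\notin\Z$, it is nonresonant, and a normal form removes it. This was used in \cite{ET}, following \cite{BIT}. The normal form produces resonant cubic terms, which shift the time frequency of each mode by $O(N^{2\g})$. The shifts are unbounded and depend on the solution.

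We gauge away the shifts determined by the initial data, by including them in the dispersion relation. This idea is due to Takaoka--Tsutsumi \cite{TT}, for the modified KdV equation; see also \cite{NTT}. We must then show that the shifts vary by only $O(1)$ along the flow. For this, all the other terms must gain $2\g$ derivatives.

We obtain this gain from a normal form of infinite order. Such expansions were developed for rough solutions of Schr\"odinger equations in \cite{GKO,OW}, by repeated integration by parts in time. We organize ours as the solution of the range equation in a Lyapunov--Schmidt decomposition, in the spirit of \cite{CW}. It is then a change of variables on the phase space. One bilinear estimate gives its convergence and, with a cancellation between the two sound waves, controls the resonant terms of degree at least five. The terms of degree three and four are treated by counting. The hypothesis on $2c$ and $3c$ enters there: it excludes nontrivial resonances made of two or three consecutive reflections.

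The outcome is an ordinary differential equation with a Lipschitz vector field for the new variable and the variation of the shifts. The gauge depends continuously on the data only in the strong operator topology. The same is true of the mass-dependent translations used for periodic derivative Schr\"odinger equations in \cite{Herr,CFL}, and here too it suffices for continuous dependence.

\begin{remark}
Theorem \ref{THM:LWP} is local in time, and we do not prove that the exponent $-\frac16$ is optimal. For instance, when $l=-\frac12$ the interval $-\frac14\le k\le-\frac16$ remains open. Heuristically, the resonant quintic terms change the shifts at the rate $N^{6\g-1}$, which is unbounded for $\g>\frac16$. Nor do we claim that the other boundaries of \eqref{range}, apart from $l=2k$, are optimal.
\end{remark}

\subsection{Organization of the paper}

Section \ref{SEC:pre} rewrites \eqref{Z} in Fourier variables. The normal form is constructed in Section \ref{SEC:NF}, and its resonant terms are estimated in Section \ref{SEC:res}. Theorems \ref{THM:LWP} and \ref{THM:ill} are proved in Sections \ref{SEC:LWP} and \ref{SEC:ill}.

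\section{Preliminaries}\label{SEC:pre}

\subsection{Notation}

We write $f=\sum_\xi\widehat f(\xi)e^{i\xi x}$ and $\jb\xi=1+|\xi|$. In Sections \ref{SEC:pre}--\ref{SEC:LWP}, $c$ is as in Theorem \ref{THM:LWP}, and we fix
\begin{equation}\label{par}
0<\g<\tfrac16,\qquad0<4\eps<\tfrac12-3\g,\qquad s=\tfrac12-2\g-2\eps>\g.
\end{equation}
The constant $\dl>0$ is sufficiently small in terms of $c$. Implicit constants may depend on $c,\g,\eps,\dl$, except that those in expressions $O(\dl\,\cdot)$ depend only on $c$.

\subsection{The system in Fourier variables}

The mean of $n$ is an affine function $\mu_0+\mu_1t$. Subtracting it from $n$ and multiplying $u$ by $e^{i(\mu_0t+\mu_1t^2/2)}$, we may assume that it vanishes. Set
\[
z_{\Sc+,\xi}=\widehat u(\xi),\qquad z_{\Sc-,\xi}=\widehat{\overline u}(\xi),\qquad
z_{\W\pm,\xi}=\frac1{2|\xi|^{\frac12}}\Big(\widehat n(\xi)\pm\frac{i\partial_t\widehat n(\xi)}{c\xi}\Big)\quad(\xi\ne0).
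\]
Then \eqref{Z} becomes
\begin{equation}\label{sys}
\begin{aligned}
i\dot z_{\Sc\pm,\xi}&=\pm\xi^2z_{\Sc\pm,\xi}\pm\sum_{\xi'\ne0}|\xi'|^{\frac12}(z_{\W+,\xi'}+z_{\W-,\xi'})\,z_{\Sc\pm,\xi-\xi'},\\
i\dot z_{\W\pm,\xi}&=\pm c\xi z_{\W\pm,\xi}\pm\frac{c\xi}{2|\xi|^{\frac12}}\sum_{\xi'}z_{\Sc+,\xi'}\,z_{\Sc-,\xi-\xi'}.
\end{aligned}
\end{equation}
An index $p$ consists of a type and a frequency $\xi_p$. We put $\omega_p=\pm\xi_p^2$ for the Schr\"odinger types $\Sc\pm$, and $\omega_p=\pm c\xi_p$ for the wave types $\W\pm$. We abbreviate \eqref{sys} as
\begin{equation}\label{abs}
i\dot z=\omega z+B(z,z),\qquad B(z,z')_p=\sum_{q,q'}b_{pqq'}z_qz'_{q'},
\end{equation}
with real coefficients that are symmetric in $q,q'$. Products of sequences, such as $\omega z$, are taken componentwise.

The conjugate of $(\Sc\pm,\xi)$ is $(\Sc\mp,-\xi)$, and that of $(\W\pm,\xi)$ is $(\W\pm,-\xi)$. Writing $\bar p$ for the conjugate of $p$, we have
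\begin{equation}\label{sym}
\omega_{\bar p}=-\omega_p,\qquad b_{\bar p\bar q\bar q'}=-b_{pqq'}.
\end{equation}
Solutions of \eqref{Z} correspond to \emph{real} sequences, meaning $z_{\bar p}=\overline{z_p}$. Let $h^r$ be the complex Hilbert space with norm $\|\jb{\xi_p}^rz_p\|_{\ell^2_p}$. Its real elements correspond to the data in $\mathcal H^{r,r-\frac12}$ for which $n_0,n_1$ have mean zero.

\subsection{Triads}

We call $(p,q,q')$ a \emph{triad} if $b_{pqq'}\ne0$. The \emph{mode number} of $(\Sc\pm,\xi)$ is $\pm\xi$. A triad has one wave index and two Schr\"odinger indices. If the latter have mode numbers $m,m'$, we set
\[
K=|m-m'|\ge1,\qquad J=\jb{m+m'}.
\]
Thus $K$ is the modulus of the wave frequency, and $|b_{pqq'}|\sim K^{\frac12}$. Let $N_{\max}$ and $N_{\min}$ be the largest and smallest of $\jb{\xi_p},\jb{\xi_q},\jb{\xi_{q'}}$. Then
\begin{equation}\label{geo}
N_{\max}\sim K+J\sim\max(J,N_{\min}),
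\end{equation}
because $J\ll N_{\max}$ forces $|m|\sim|m'|\sim K$. If the wave index has type $\W\pm$, the resonance function $\Phi=\omega_q+\omega_{q'}-\omega_p$ satisfies $|\Phi|=K|m+m'\mp c|$. Since $c\notin\Z$ and $\dl$ is small,
\begin{equation}\label{Phi}
|\Phi|\sim KJ\qquad\text{and}\qquad|\Phi|\ge100\,\dl N_{\max}.
\end{equation}

We use two elementary estimates. If we sum only over triads whose three frequencies and whose $J$ lie in given dyadic ranges, then
\begin{equation}\label{conv}
\Big\|\sum f_qg_{q'}\Big\|_{\ell^2_p}\les\min(J,N_{\min})^{\frac12}\|f\|_{\ell^2}\|g\|_{\ell^2}.
\end{equation}
The bound with $J$ follows from Cauchy--Schwarz, since each $p$ lies in $O(J)$ such triads. The bound with $N_{\min}$ follows from duality and Young's inequality. Next, for $|a|\le c$, $a'\in\R$ and $H\ges N'\ge1$, we have
\begin{equation}\label{count}
\#\big\{m\in\Z:\ \jb m\sim N',\ |m^2+am-a'|\les H\big\}\les\min(N',H/N').
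\end{equation}

\section{The normal form transformation}\label{SEC:NF}

\subsection{Function spaces}

A \emph{field} is a family $F=(F_p)$ of functions $F_p:\R\to\mathbb C$ with countable support. It represents the functions of time $\sum_\tau F_p(\tau)e^{-i\tau t}$. Accordingly, we define
\[
(\ev F)_p=\sum_\tau F_p(\tau),\qquad
B(F,F')_p(\tau)=\sum_{q,q'}b_{pqq'}\sum_{\tau_1+\tau_2=\tau}F_q(\tau_1)F'_{q'}(\tau_2).
\]
We call $\tau-\omega_p$ the \emph{modulation}. With the weights
\[
L=\jb{\xi_p}+|\tau-\omega_p|,\qquad R=\jb{\xi_p}+|\tau|^{\frac12},
\]
we set
\[
\|F\|_{X^r}=\Big\|\sum_\tau L^{\frac12}R^r|F_p(\tau)|\Big\|_{\ell^2_p}.
\]
Since $R\sim\jb{\xi_p}+L^{\frac12}$ and $L\ge\jb{\xi_p}$, we have $L^{\frac12}R^r\ges\jb{\xi_p}^{r+\frac12}$ for $r\ge-1$. Hence
\begin{equation}\label{trace}
\|\ev F\|_{h^{r+\frac12}}\les\|F\|_{X^r},\qquad r\ge-1.
\end{equation}
A field is \emph{free} if it is supported in $|\tau-\omega_p|\le\dl\jb{\xi_p}$. On this set, $L\sim R\sim\jb{\xi_p}$.

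\begin{lemma}\label{LEM:bi}
Let $r<1+\min(r',r'',r'+r'')$ and $r'+r''>-1$. Then
\[
\|L^{-1}B(F,F')\|_{X^r}\les\|F\|_{X^{r'}}\|F'\|_{X^{r''}}.
\]
If $F$ and $F'$ are free, the second hypothesis may be weakened to $r'+r''>-2$.
\end{lemma}

\begin{proof}
We use the subscript $0$ for the output and $1,2$ for the inputs. Localize the three weights $R$ to dyadic sizes $R_0,R_1,R_2$, with maximum $R_{\max}$. By the triangle inequality, the two largest are comparable. We claim that
\begin{equation}\label{block}
\big\|\mathbf 1_{R\sim R_0}L^{-1}B(\mathbf 1_{R\sim R_1}F,\mathbf 1_{R\sim R_2}F')\big\|_{X^0}
\les\frac{\log^4(2R_{\max})}{R_{\max}}\|F\|_{X^0}\|F'\|_{X^0}.
\end{equation}
At the cost of the logarithm, localize the three frequencies and $J$ dyadically. It then suffices to bound the kernel $K^{\frac12}(L_0L_1L_2)^{-\frac12}$ uniformly in the time frequencies, and to apply \eqref{conv}.

Suppose that $R_{\max}\sim N_{\max}$. By \eqref{Phi}, the largest $L_i$ is $\ges KJ$. The product of the other two is $\ges N_{\max}N_{\min}$. By \eqref{geo}, the resulting constant is
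\[
\Big(\frac{\min(J,N_{\min})}{JN_{\min}N_{\max}}\Big)^{\frac12}\sim N_{\max}^{-1}.
\]
If instead $R_{\max}\gg N_{\max}$, two of the $L_i$ are comparable to $R_{\max}^2$, and the third is at least $N_{\min}$. The constant is then $\les K^{\frac12}R_{\max}^{-2}$. This proves \eqref{block}. The hypotheses give $R_0^rR_1^{-r'}R_2^{-r''}\les R_{\max}^{1-\theta}$ for some $\theta>0$, so the blocks can be summed.

The condition $r'+r''>-1$ was needed only when $R_0\ll R_1\sim R_2$. For free inputs in this case, $L_1\sim L_2\sim J\sim N_{\max}\sim R_{\max}$, while $KJ\les L_0\les R_0^2$. The kernel is $\les R_{\max}^{-3/2}$, and $N_{\min}\les K\les R_0^2/R_{\max}$. Thus \eqref{block} improves by the factor $R_0/R_{\max}$, which proves the last assertion.
\end{proof}

\subsection{Construction of the transformation}

A \emph{shift} is a sequence $\vt$ of real numbers with
\begin{equation}\label{shift}
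\vt_{\bar p}=-\vt_p,\qquad|\vt_p|\le\dl\jb{\xi_p}^{\frac13}.
\end{equation}
We give the set of shifts the topology of pointwise convergence, and write $\lambda=\omega+\vt$. All estimates below are uniform in $\vt$.

Fix an even continuous function $\eta:\R\to[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. For a large parameter $M$, let
\[
\chi_p(\tau)=\eta\Big(\frac{\tau-\omega_p}{\dl\jb{\xi_p}}\Big)\,\eta\Big(\frac RM\Big).
\]
Given a finitely supported sequence $y$, define the free field $Z_1$ by $(Z_1)_p(\tau)=y_p\mathbf 1_{\tau=\lambda_p}$. For $d\ge2$, set
\begin{equation}\label{rec}
P_d=\sum_{d_1+d_2=d}B(Z_{d_1},Z_{d_2}),\qquad Z_d=\frac{\chi}{\tau-\omega}P_d,\qquad G_d=\ev\big((1-\chi)P_d\big).
\end{equation}
These are homogeneous polynomials of degree $d$ in $y$. The normal form transformation is
\[
\Psi(y)=y+\Gamma(y),\qquad\Gamma=\sum_{d\ge2}\ev Z_d.
\]

\begin{proposition}\label{PROP:NF}
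Let $A\ge1$, and let $M$ be sufficiently large in terms of $A$. Then the series defining $\Gamma$ converges normally on $\{\|y\|_{h^{-\g}}<10A\}$ to a bounded holomorphic map into $h^s$. For $\|y\|_{h^{-\g}}\le9A$,
\begin{equation}\label{Gam}
\|D\Gamma(y)\|_{h^{-\g}\to h^s}\le\tfrac12,\qquad\|\Gamma(y)\|_{h^{3-\g}}\le\tfrac12\|y\|_{h^{3-\g}}.
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
r_1=-\tfrac12-\g,\qquad r_2=-2\g-\eps,\qquad r_3=\tfrac12-3\g-2\eps,\qquad r_d=\tfrac12-\g-\eps\quad(d\ge4),
\]
and $a_d=\|Z_d\|_{X^{r_d}}$. Then $a_1\sim\|y\|_{h^{-\g}}$. By \eqref{par}, we have $r_3>0$, $r_1+r_2>-1$, and
\[
r_2+\eps=1+2r_1,\qquad r_3+\eps=1+r_1+r_2,\qquad r_4+\eps=1+r_1<1+2r_2.
\]
So Lemma \ref{LEM:bi} applies to each term of $P_d$ with $r=r_d+\frac\eps2$; for $d=2$ we use its last assertion. This gives
\begin{equation}\label{Pd}
\|L^{-1}P_d\|_{X^{r_d+\eps/2}}\le C\sum_{d_1+d_2=d}a_{d_1}a_{d_2},
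\end{equation}
with $C$ independent of $d$ and $M$. Since $|\chi/(\tau-\omega)|\les L^{-1}\mathbf 1_{R\ge M}$, we get $a_d\le CM^{-\frac\eps2}\sum a_{d_1}a_{d_2}$. The Catalan numbers grow exponentially, so
\begin{equation}\label{ad}
a_d\les\big(CM^{-\frac\eps2}\|y\|_{h^{-\g}}\big)^{d-1}\|y\|_{h^{-\g}}.
\end{equation}
Using $R_0^3\les R_1^3+R_2^3$ at each step, the same induction bounds $\|Z_d\|_{X^{r_d+3}}$ by the right-hand side of \eqref{ad}, with a larger $C$ and with the last factor replaced by $\|y\|_{h^{3-\g}}$. The polynomials therefore extend by density. The proposition follows from \eqref{trace} and the Cauchy estimates.
\end{proof}

Every monomial $y_{q_1}\cdots y_{q_d}$ in $Z_d(\tau)$ has $\lambda_{q_1}+\dots+\lambda_{q_d}=\tau$. Hence, for $d\ge2$ and finitely supported $y$,
\begin{equation}\label{homd}
D(\ev Z_d)(y)[\lambda y]=\ev(\tau Z_d)=\omega\ev Z_d+\sum_{d_1+d_2=d}B(\ev Z_{d_1},\ev Z_{d_2})-G_d.
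\end{equation}

We will also use a cancellation between the two sound waves. By \eqref{sys}, they act on the Schr\"odinger components only through their sum, and $(P_d)_{\W-,\xi}=-(P_d)_{\W+,\xi}$. For $|\tau|\gg|\xi|$ their cutoffs $\chi$ agree, so that, for $d\ge2$,
\begin{equation}\label{canc}
(Z_d)_{\W+,\xi}+(Z_d)_{\W-,\xi}=\frac{2c\xi}{\tau+c\xi}(Z_d)_{\W+,\xi}.
\end{equation}
For the same reason, for all $\tau$,
\begin{equation}\label{canc2}
|\xi|\,\Big|\frac{\chi_{\W+,\xi}(\tau)}{\tau-c\xi}-\frac{\chi_{\W-,\xi}(\tau)}{\tau+c\xi}\Big|\les\jb{\tau/\xi}^{-2}.
\end{equation}

\section{Estimates for the resonant terms}\label{SEC:res}

In this section we show that the terms left over by the normal form are diagonal, up to a smoothing remainder.

\begin{proposition}\label{PROP:res}
Let $A$ and $M$ be as in Proposition \ref{PROP:NF}. There are real numbers $\kappa_{pq}$, independent of $\vt$ and bounded uniformly in $M$, with the following properties.

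\noindent\textup{(i)} $\kappa_{pq}=0$ unless $\jb{\xi_q}\sim\jb{\xi_p}\ge10M$.

\noindent\textup{(ii)} The quadratic forms $\Theta_p(y)=\sum_q\kappa_{pq}y_qy_{\bar q}$ satisfy $\Theta_{\bar p}=-\Theta_p$.

\noindent\textup{(iii)} The series
\[
\mathcal R(y)=G_2(y)+\big(G_3(y)-\Theta(y)y\big)+\sum_{d\ge4}G_d(y)
\]
converges normally on $\{\|y\|_{h^{-\g}}<10A\}$, uniformly in $\vt$, to a bounded holomorphic map into $h^s$.
\end{proposition}

The bound in (iii) may depend on $M$. We call $\{|\tau-\omega_p|\le2\dl\jb{\xi_p}\}$ the \emph{resonant set}. Off this set, $1-\chi$ is supported in $R\le2M$, and that part of $G_d$ is controlled by \eqref{Pd} and \eqref{ad}. It remains to consider the resonant set, on which $L\sim R\sim\jb{\xi_p}$. By \eqref{Phi} and \eqref{shift}, $P_2$ vanishes there.

\subsection{Terms of degree at least five}

Let $r=s+\frac12=1-2\g-2\eps$. It suffices to show that the restriction of $L^{-1}B(Z_{d_1},Z_{d_2})$ to the resonant set has $X^r$ norm $\les a_{d_1}a_{d_2}$ whenever $d_1+d_2\ge5$. If $d_1,d_2\ge2$, this is Lemma \ref{LEM:bi}, since $r<1+r_2$ and $r_3>0$.

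Let $d_1=1$ and $d_2\ge4$. As $r-r_1-r_4=1-\eps$, the blocks \eqref{block} with $R_2\sim R_{\max}$ can be summed. Consider a block with $R_2\ll R_0\sim R_1\sim N$. Here $J\sim N$ by \eqref{geo}. The output and the first input have modulation $O(\dl N_{\max})$, so by \eqref{Phi} the second input has modulation of size $KN$. Hence $KN\les R_2^2\ll N^2$. The second input is therefore the wave, and its time frequency has size $KN\gg K$. Summing over its two types and using \eqref{canc}, we gain a factor $N^{-1}$. Since $r-r_1<2$, these blocks can also be summed.

\subsection{Trees}

For $d=3,4$, we expand \eqref{rec} and pair the result with a sequence in $h^{-s}$. This gives finitely many sums indexed by trees. The vertices of a tree are triads, joined by internal \emph{lines}. There are $d+1$ external \emph{legs}: the $d$ indices of the factors $y$, and the conjugate $\bar p$ of the output index. The frequencies of the legs add up to zero. Let $N$ be the largest $\jb\xi$ among the legs. On the resonant set, \eqref{shift} gives
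\begin{equation}\label{Sig}
|\Sigma|\le6\dl N,\qquad\text{where}\quad\Sigma=\sum_{\text{legs }q}\omega_q.
\end{equation}

For $d=3$ there are two vertices $v,w$, each with two legs. For $d=4$ there is also a vertex $o$ between them, with one leg. We call $v,w$ the \emph{end vertices}. We write $K_v,J_v$ for the parameters of the triad at $v$, and put $L_v=K_vJ_v$; likewise for $w$ and $o$.

Each leg has modulation at most $2\dl\jb\xi$ in modulus. By \eqref{Phi}, the line at an end vertex $v$ therefore has modulation of size $L_v$, and, when $d=4$,
\begin{equation}\label{mid}
L_o\les L_v+L_w.
\end{equation}
If the line at $v$ is a wave, its time frequency satisfies $\jb{\tau/K_v}\sim J_v$. We sum over the two types of such a line, using \eqref{canc2}, before taking absolute values. The coefficient of a tree is then bounded by the product of
\begin{itemize}
\item $K^{\frac12}$ for each wave leg;
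\item $L_v^{-1}$ for each Schr\"odinger line, where $v$ is an adjacent end vertex;
\item $J_v^{-2}$ for each wave line, where $v$ is an adjacent end vertex.
\end{itemize}

Fix the types of the legs, and localize all frequencies and all parameters $J$ dyadically. For each dyadic $N$ there are $O(\log^C(2N))$ blocks. We have $\jb{\xi_p}^s\le N^{\frac12-3\g-2\eps}\jb{\xi_p}^\g$. So, apart from the diagonal terms identified below, it suffices to prove
\begin{equation}\label{goal}
\mathcal T\les N^{3\g-\frac12}.
\end{equation}
Here $\mathcal T$ is the sum over one block, in absolute value, when each leg carries $\jb\xi^\g f(\xi)$ with its own nonnegative unit vector $f\in\ell^2$.

For an end vertex $v$, with legs $q,q'$ carrying $f,f'$, and for $e,j\in\Z$, put
\[
\mathbf a_v(e,j)=\sum f(\xi_q)f'(\xi_{q'}),
\]
summed over the pairs in the block with $\xi_q+\xi_{q'}=e$ and $\omega_q+\omega_{q'}\in[jN,(j+1)N)$. If this sum always has at most $D_v$ terms, then $\|\mathbf a_v\|_{\ell^2}\le D_v^{\frac12}$ by Cauchy--Schwarz. We always have $D_v\les J_v$.

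Suppose that the line at $v$ is a Schr\"odinger line, and that the Schr\"odinger leg at $v$ has frequency of size $N'$. Then \eqref{count} gives $D_v\les\min(N',N/N')$. Consequently, $E_v:=(D_v/J_v)^{\frac12}(K_vN')^\g$ satisfies
\begin{equation}\label{E}
E_v\les
\begin{cases}
N^{2\g}&\text{always},\\
N^{\frac32\g-\frac14}\le1&\text{if }J_v\sim N,\\
J_v^{-\frac12}(K_vN)^\g&\text{if }N'\sim N.
\end{cases}
\end{equation}

The next lemma is the only place where we use $2c,3c\notin\Z$.

\begin{lemma}\label{LEM:chain}
Consider a tree with $\ell\in\{2,3\}$ vertices and no wave line. If \eqref{Sig} holds and $J\le\dl N$ at every vertex, then $\ell=2$ and the legs form two conjugate pairs.
\end{lemma}

\begin{proof}
Let $m_0,\dots,m_\ell$ be the successive mode numbers along the tree, and let $\iota_1,\dots,\iota_\ell\in\{\pm1\}$ be the signs of the wave legs. Then $m_i=(-1)^im_0+O(\dl N)$, and so $|m_i|\ge N/3$. Put $\beta=(-1)^\ell m_\ell-m_0\in\Z$ and $\nu=\sum_i(-1)^i\iota_i$. We have
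\[
\pm\Sigma=m_\ell^2-m_0^2-c\sum_{i=1}^\ell\iota_i(m_i-m_{i-1})=(2m_0+\beta)(\beta-c\nu)+O(\dl N).
\]
Thus $\beta-c\nu=O(\dl)$. Since $|\nu|\le3$ and $c,2c,3c\notin\Z$, this forces $\nu=\beta=0$. Therefore $\ell=2$, $\iota_1=\iota_2$ and $m_2=m_0$.
\end{proof}

\subsection{Cubic terms}

By \eqref{Sig}, the sum over a block reduces to $\sum\mathbf a_v(e,j)\mathbf a_w(-e,j')$ with $|j+j'|\les1$. This is $\les(D_vD_w)^{\frac12}$.

\smallskip\noindent\textbf{Case 1: $\max(J_v,J_w)>\dl N$.}
If the line is a wave, then $J_v\sim J_w\sim N$. Hence $\mathcal T\les N^{-2}\cdot N\cdot N^{4\g}$, which implies \eqref{goal}.

If it is a Schr\"odinger line, then $L_v\sim L_w$ and $\mathcal T\les E_vE_w$. When $J_v\sim J_w\sim N$, \eqref{E} gives \eqref{goal}. Otherwise we may assume $J_v\ll N\sim J_w$. From $L_v\sim L_w$ we get $K_w\les J_v\ll N$, so all three mode numbers have size $N$. The last bound in \eqref{E} then yields
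\[
\mathcal T\les J_v^{-\frac12}N^{2\g}\cdot N^{-\frac12}(J_vN)^\g\les N^{3\g-\frac12}.
\]

\smallskip\noindent\textbf{Case 2: $J_v,J_w\le\dl N$.}
Here we do not take absolute values. All frequencies in the tree are at least $N/3$ in modulus. We claim that the legs form two conjugate pairs. For a Schr\"odinger line, this is Lemma \ref{LEM:chain}. For a wave line, label the mode numbers so that $m_1,m_2$ are at $v$ and $m_1-m_2+m_3-m_4=0$. Then
\[
|\Sigma|=2|m_1-m_2|\,|m_2-m_3|,\qquad|m_1-m_2|\ge N/3,
\]
and \eqref{Sig} gives $m_2=m_3$, $m_1=m_4$.

These terms thus contribute $\sum_q\kappa^\vt_{pq}y_qy_{\bar q}y_p$ to $(G_3)_p$, with $\jb{\xi_q}\sim\jb{\xi_p}$. Conversely, every such paired term has output time frequency $\lambda_p$, so it is resonant and has $1-\chi=1$. The finitely many outputs with $\jb{\xi_p}<10M$ can be put into $\mathcal R$.

For $\jb{\xi_p}\ge10M$, the cutoff on the line equals $1$. So $\kappa^\vt_{pq}$ is a sum of boundedly many real fractions. Each numerator is $O(N)$ and independent of $\vt$. Each denominator is $\pm\Phi+O(\dl N^{\frac13})$, where $|\Phi|\ges N$ and only the error depends on $\vt$. Let $\kappa_{pq}$ be the value at $\vt=0$ for these $p$, and zero for the other $p$. Then $|\kappa_{pq}|\les1$, property (i) holds, and (ii) follows from \eqref{sym}. Moreover $|\kappa^\vt_{pq}-\kappa_{pq}|\les\jb{\xi_p}^{-\frac23}$, so the difference contributes at most
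\[
C\jb{\xi_p}^{2\g-\frac23}\|y\|_{h^{-\g}}^2|y_p|.
\]
This is bounded in $h^s$, because $s+3\g<\frac12+\g<\frac23$.

\subsection{Quartic terms}

If the middle leg carries $f$, the sum over a block reduces to
\[
\sum\mathbf a_v(e,j)\,f(-e-e')\,\mathbf a_w(e',j').
\]
By \eqref{Sig}, once $e$ and $e'$ are fixed, each of $j,j'$ determines the other up to $O(1)$. Suppose that each $(e,j)$ occurs with at most $D_o$ values of $e'$, or else that each $(e',j')$ occurs with at most $D_o$ values of $e$. In the first case Cauchy--Schwarz bounds the sum by
\[
\Big(\sum\mathbf a_v(e,j)^2\Big)^{\frac12}\Big(\sum f(-e-e')^2\mathbf a_w(e',j')^2\Big)^{\frac12}\les(D_vD_oD_w)^{\frac12},
\]
where both sums run over all the quadruples that occur. The second case is symmetric. At most one of the two lines is a wave, since they meet at $o$.

\smallskip\noindent\textbf{Case 1: both lines are Schr\"odinger lines.}
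We may assume $L_v\ge L_w$. We have
\[
\mathcal T\les E_vE_w\,N^\g\Big(\frac{K_o}{L_v}\Big)^{\frac12}\Big(\frac{D_o}{L_w}\Big)^{\frac12}.
\]
Trivially $D_o\les\jb{e'}\les L_w$. If $L_v\sim N^2$, then $E_v\les1$ and $K_o/L_v\les N^{-1}$, and \eqref{goal} follows.

If $L_v\ll N^2$, then by \eqref{mid} the squares of the four mode numbers differ by $\ll N^2$. All four therefore have size $N$. Fix $(e,j)$. The line at $w$ has modulation $O(L_w)$, which confines $e'^2\pm ce'$ to an interval of length $O(L_w+N)=O(L_w)$. So $D_o\les L_w/N$ by \eqref{count}. Also $K_o/L_v\les J_o^{-1}$ by \eqref{mid}. Hence
\[
\mathcal T\les(J_vJ_oJ_w)^{-\frac12}N^{5\g-\frac12}.
\]
By Lemma \ref{LEM:chain}, one of $J_v,J_o,J_w$ exceeds $\dl N$. Thus $\mathcal T\les N^{5\g-1}$, which implies \eqref{goal}.

\smallskip\noindent\textbf{Case 2: the line at $v$ is a wave.}
Write $K=K_v=K_o$. The legs at $v$ have frequency $O(K+J_v)$, and $D_v\les J_v$. Therefore
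\begin{equation}\label{II}
\mathcal T\les J_v^{-\frac32}(K+J_v)^{2\g}N^\g E_w\Big(\frac{D_o}{L_w}\Big)^{\frac12}.
\end{equation}
The trivial bound $D_o\les\jb{e'}\les\min(N,L_w)$ gives $\mathcal T\les N^{5\g-\frac32}$ if $J_v\sim N$. It gives $\mathcal T\les N^{3\g-\frac12}$ if $L_w\sim N^2$, since then $E_w\les1$.

We may thus assume $J_v\ll N$ and $L_w\ll N^2$. By \eqref{mid}, the squares of the three mode numbers at $o$ and $w$ differ by $\ll N^2$. These mode numbers have size $N$, as otherwise all five legs would have frequency $\ll N$. Fix $(e',j')$, and let $m$ be the mode number of the middle leg. The wave line has time frequency $O(KJ_v)$, so $m^2$ lies in an interval of length $O(NJ_v)$. By \eqref{count}, $D_o\les J_v$. Now \eqref{II} and \eqref{E} give
\[
\mathcal T\les\frac{(K+J_v)^{2\g}}{J_vJ_w}\,N^{2\g}K_w^{\g-\frac12}.
\]
If $J_w\sim N$, this is $\les N^{4\g-1}$. Otherwise $K_w\sim N$, and \eqref{goal} holds provided that
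\begin{equation}\label{last}
(K+J_v)^{\frac13}\les J_vJ_w.
\end{equation}
By \eqref{mid}, $KJ_o\les N(J_v+J_w)$. If $J_o\sim N$, this gives \eqref{last}. If not, then $K\sim N$ and $J_o\les J_v+J_w$. So \eqref{last} holds unless $N$ is large and $J_v,J_o,J_w\les N^{\frac13}$.

In this last situation there is no resonance. Indeed, $K$ and $K_w$ both equal $N+O(N^{\frac13})$. The differences of the squared mode numbers at $v$ and at $o$ are integer multiples of $K$. The vertex $w$ contributes $K_w(\beta\pm c)$ to $\Sigma$, for an integer $\beta=O(N^{\frac13})$. Hence
\[
|\Sigma|\ge K\operatorname{dist}(c,\Z)-O(N^{\frac23}),
\]
which contradicts \eqref{Sig} for large $N$. Proposition \ref{PROP:res} is proved. \qed

\section{Well-posedness}\label{SEC:LWP}

Let $(k,l)$ satisfy \eqref{range}. Then we can choose $\g$ and $\eps$ as in \eqref{par} so that
\[
-\g\le\min(k,l+\tfrac12)\le\max(k,l+\tfrac12)\le s.
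\]
Let $Y$ be the space of sequences whose Schr\"odinger components are measured in $h^k$ and whose wave components are measured in $h^{l+\frac12}$. Then $h^s\subset Y\subset h^{-\g}$, with embeddings of norm at most one. We need to solve \eqref{abs} for real data $z^0$ with $\|z^0\|_Y\le A$.

\subsection{The gauged system}

Let $\Theta(\cdot,\cdot)$ be the symmetric bilinear map associated with $\Theta$. By Proposition \ref{PROP:res}, uniformly in $M$,
\begin{equation}\label{Th}
|\Theta_p(y)|\les\jb{\xi_p}^{2\g}\mathbf 1_{\jb{\xi_p}\ge10M}\|y\|_{h^{-\g}}^2,\qquad
\|\Theta(y,y')\|_{\ell^\infty}\les\|y\|_{h^{-\g}}\|y'\|_{h^\g}.
\end{equation}
Since $2\g<\frac13$, we can fix $M=M(A)$ so large that both propositions hold and
\[
\vt:=\Theta(z^0)
\]
is a shift for all our data $z^0$.

By \eqref{Gam}, for $\|z\|_{h^{-\g}}\le4A$ the equation $y=z-\Gamma(y)$ has a unique solution $y=\Psi^{-1}(z)$ with $\|y\|_{h^{-\g}}\le8A$. Its Picard iterates show that
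\begin{equation}\label{inv}
\|y\|_{h^{-\g}}\le2\|z\|_{h^{-\g}},\qquad\|y-z\|_{h^s}\le\|z\|_{h^{-\g}},\qquad\|y\|_{h^{3-\g}}\le2\|z\|_{h^{3-\g}}.
\end{equation}
For $\|y\|_{h^{-\g}}<9A$ and $\varphi\in\ell^\infty$, define
\[
\mathcal N(y,\varphi)=\big(I+D\Gamma(y)\big)^{-1}\big(\mathcal R(y)-D\Gamma(y)[\varphi y]\big)\in h^s.
\]
By the two propositions and the Cauchy estimates, $\mathcal N$ is bounded and Lipschitz from $h^{-\g}\times\ell^\infty$ to $h^s$ on this domain, for $\varphi$ in any bounded set, uniformly in $\vt$.

\begin{lemma}\label{LEM:ode}
Let $z$ be a smooth solution of \eqref{abs} with $z(0)=z^0$, and suppose that $\|z\|_{h^{-\g}}\le4A$ on a compact interval containing $0$. Set
\[
y=\Psi^{-1}(z),\qquad x=e^{it\lambda}y,\qquad\varphi=\Theta(y)-\vt.
\]
Then $(x,\varphi)$ is a solution in $Y\times\ell^\infty$ of
\begin{equation}\label{ode}
\left\{
\begin{aligned}
i\dot x&=\varphi x+e^{it\lambda}\mathcal N(e^{-it\lambda}x,\varphi),\\
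i\dot\varphi&=2\,\Theta\big(e^{-it\lambda}x,\mathcal N(e^{-it\lambda}x,\varphi)\big).
\end{aligned}\right.
\end{equation}
\end{lemma}

\begin{proof}
The function $y$ is $C^1$ in $h^{-\g}$, and bounded in $h^{3-\g}$ by \eqref{inv}. It is thus continuous in $h^1$, and $\varphi$ is continuous in $\ell^\infty$. All terms of \eqref{homd} are continuous from $h^{3-\g}$ to $h^{-\g}$, so that identity extends by density. Summing over $d$, we find
\[
D\Psi(y)[\lambda y]=\omega z+B(z,z)+\vt y-\Theta(y)y-\mathcal R(y).
\]
Since $D\Psi(y)[i\dot y]=\omega z+B(z,z)$, it follows that $D\Psi(y)[i\dot y-\lambda y]=\varphi y+\mathcal R(y)$. Equivalently,
\[
i\dot y=(\lambda+\varphi)y+\mathcal N(y,\varphi).
\]
This gives the first equation. The sequence $\lambda+\varphi$ is odd under $q\mapsto\bar q$, so it does not contribute to the derivative of $y_qy_{\bar q}$. This gives the second equation. Both hold componentwise. Their right-hand sides are continuous in $Y\times\ell^\infty$, so they also hold in that space.
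\end{proof}

\subsection{Proof of Theorem \ref{THM:LWP}}

For any real $z^0$ with $\|z^0\|_Y\le A$, we solve \eqref{ode} with
\[
x(0)=y^0:=\Psi^{-1}(z^0),\qquad\varphi(0)=\Theta(y^0)-\Theta(z^0)=\Theta(y^0+z^0,y^0-z^0).
\]
Since $s>\g$, \eqref{Th} and \eqref{inv} give $\|x(0)\|_Y\le2A$ and $\|\varphi(0)\|_{\ell^\infty}\les A^2$. For the same reason, the vector field in \eqref{ode} is bounded and Lipschitz in $Y\times\ell^\infty$ on bounded subsets of $\{\|x\|_{h^{-\g}}<9A\}$, uniformly in $t$ and $\vt$. It is also continuous in $t$. Picard's theorem gives $T=T(A)>0$ and a unique solution on $[-T,T]$, with $\|x(t)\|_Y\le\frac52A$. We define
\begin{equation}\label{sol}
z(t)=\Psi\big(e^{-it\lambda}x(t)\big).
\end{equation}
Then $z\in C([-T,T];Y)$ and $\|z(t)\|_Y\le\frac{15}4A$.

Suppose that $z^0$ is smooth. By Lemma \ref{LEM:ode} and uniqueness for \eqref{ode}, the smooth solution equals \eqref{sol} for as long as its $h^{-\g}$ norm is at most $4A$. As $\frac{15}4A<4A$, a continuity argument shows that they agree on $[-T,T]$.

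It remains to prove that \eqref{sol} depends continuously on $z^0$. The shift $\vt=\Theta(z^0)$ does so in the pointwise topology. For finitely supported $y$, each homogeneous term of $\Gamma(y)$ and $\mathcal R(y)$ is a finite sum. Its coefficients are continuous in $\vt$, because $\eta$ is continuous. Our bounds are uniform in $\vt$, so by density $\Gamma$ and $\mathcal R$ are jointly continuous in $(\vt,y)$ with values in $h^s$. By Cauchy's formula, $D\Gamma(y)[y']$ is jointly continuous in $(\vt,y,y')$. By the Neumann series, $\mathcal N$ is jointly continuous in $(\vt,y,\varphi)$. Finally, $e^{it\lambda}x$ is jointly continuous in $(t,\vt,x)$, in $Y$ and in each $h^r$, by dominated convergence.

The vector field in \eqref{ode} is therefore jointly continuous in all its arguments, including $\vt$. By the contraction principle with parameters, $y^0-z^0=-\Gamma(y^0)$ depends continuously on $z^0$ with values in $h^s$. So $(x(0),\varphi(0))$ depends continuously on $z^0$ with values in $Y\times\ell^\infty$. Continuous dependence for ordinary differential equations now shows that $z^0\mapsto z$ is continuous into $C([-T,T];Y)$. Since smooth real data are dense, $z$ is real and the extension is unique. \qed

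\section{Ill-posedness}\label{SEC:ill}

\begin{proof}[Proof of Theorem \ref{THM:ill}]
Let $N$ be a large integer and $0<a\ll N$. Consider the smooth solution with data $(a\cos Nx,0,0)$. By uniqueness, $u$ and $n$ are even, $u(t,x+\frac\pi N)=-u(t,x)$, and $n$ is $\frac\pi N$-periodic. Also $n$ has mean zero. We may write
\[
u=\alpha(t)\cos Nx+g,
\]
where $g$ has frequencies in $\{\pm3N,\pm5N,\dots\}$. The mass $\|u\|_{L^2}^2$ and the energy
\[
\int_\T|\partial_xu|^2+n|u|^2+\tfrac12n^2+\tfrac12\big(c^{-1}\partial_x^{-1}\partial_tn\big)^2\,dx
\]
are conserved, and the energy equals $N^2$ times the mass. Since $\|g\|_{L^\infty}\les N^{-1}\|\partial_xg\|_{L^2}$, subtracting the two gives
\[
\|\partial_xg\|_{L^2}^2+\|n\|_{L^2}^2+\|\partial_x^{-1}\partial_tn\|_{L^2}^2\les\|u\|_{L^4}^4\les a^2\big(a^2+N^{-2}\|\partial_xg\|_{L^2}^2\big).
\]
As $a\ll N$, the left-hand side is $O(a^4)$. Hence $\|g\|_{L^\infty}\les a^2/N$ and $|\alpha|^2=a^2+O(a^4/N^2)$. The real function $\mu(t)=\widehat n(t,2N)$ then satisfies
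\begin{equation}\label{mu}
(2cN)^{-2}\mu''+\mu=-\tfrac14a^2+O(a^3/N),\qquad\mu(0)=\mu'(0)=0.
\end{equation}

(i) Increasing $k$ if necessary, we may assume $k>-1$ while keeping $l>2k$. Take $a=N^{-k}/\log N$, so that the data tend to zero. At $t=\pi/(2cN)$, \eqref{mu} gives $\mu=-\frac12a^2+O(a^3/N)$. Thus $\|n(t)\|_{H^l}\ges N^{l-2k}/\log^2N\to\infty$.

(ii) Let $a\ge1$ and $0\le t\le1$. Integrating \eqref{mu} and using $|\mu'|\les Na^2$, we obtain $\int_0^t\mu\,dt'=-\frac14a^2t+O(a^3/N)$. The Schr\"odinger equation gives $i\alpha'=(N^2+\mu)\alpha+O(a^4/N)$. Therefore
\[
\alpha(t)=a\,e^{-iN^2t+ia^2t/4}+O(a^4/N).
\]
Fix any small $\rho>0$, and compare the amplitudes $a=\rho N^{-k}$ and $a+1$. Both data have norm $O(\rho)$, and their distance is $O(N^k)\to0$. At time $t=4\pi/(2a+1)\to0$, the two phases differ by $\pi$. Since $k>-\frac13$, we have $a^4/N=o(a)$. The two solutions are therefore at distance $\ges\rho$ in $H^k$.
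\end{proof}

\end{document}
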